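\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fib}{\operatorname{fib}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\fact}{\mathrm{fact}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\super}{\mathrm{super}}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\uK}{\underline{K}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}

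\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{para}[subsubsection]{}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title{Transgression and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the factorization classes on the loop space of a smooth variety $Y$, in all degrees and for every motivic spectrum with $h$-descent. They form the cohomology of the birational localization of $Y$ relative to $Y$. In particular, transgression is an equivalence when $Y$ is retract rational. For a reductive group scheme $G$, transgression identifies the reduced cohomology of $BG$ with the factorization classes on the affine Grassmannian and with the multiplicative ones on the loop group. We also construct a residue map for Zariski-sheafified $K$-theory over singular bases, and use it to transgress integral and half-integral levels directly.
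\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The valuation of a Laurent series, the tame symbol of two Laurent series, and the Kac--Moody extension of a loop group come from one recipe. One takes a cohomology class on a variety $Y$ (here $\Gm$, $\Gm^2$, or a reductive group), pulls it back along a loop $\Spec k(\!(t)\!)\to Y$, and takes its residue. This is \emph{transgression}. When the loops move along a smooth curve $X$, the resulting class is additive on disjoint loops and stays regular as they collide. It is a \emph{factorization} class in the sense of Beilinson and Drinfeld \cite{BD}.

Is every factorization class the transgression of a unique class? For manifolds, with fusion in place of factorization, the answer is yes. This is due to Waldorf \cite{Wa} for gerbes and to Kottke and Melrose \cite{KM} in all degrees.

In algebraic geometry the question has mostly been studied for a reductive group $G$, because factorization classes on the affine Grassmannian $\Gr_G$ are the parameters of the metaplectic and quantum Langlands programs. Factorization gerbes were classified in \cite{Re,GLy,Zh1}, line bundles in \cite{Ga2,TZ}, and super line bundles and central extensions of the loop group in \cite{Zh2}. These results concern degrees at most two, and they are proved by computing both sides from the root datum. For the half-integral levels of \cite{Zh2}, even the functor is defined through this computation, and its construction as a transgression is left open there.

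We answer the question in all degrees and for all smooth varieties. Let $k$ be a perfect field. Our coefficients are the motivic spectra $E$ with $h$-descent. They include torsion \'etale cohomology, \'etale motivic cohomology and, for $k=\mathbb C$, every generalized cohomology theory of the complex points. We write $E'$ for the twist of $E$ by the tangent bundle of $X$; in the first two cases $E'=E(1)[2]$. The factorization classes on a space $\cY$ form a spectrum $\Gamma_\fact(\cY,E)$, and $E'(B,A)$ denotes the cohomology of $B$ relative to $A$.

The answer involves the \emph{birational localization} $L_\bir Y$. This is the universal presheaf of spaces on smooth varieties which receives a map from $Y$ and does not distinguish a variety from its dense open subsets \cite{KS1,Ma}.

\begin{thmx}[Theorem \ref{thm-loops}]\label{thmA}
Let $Y$ be a smooth affine variety with loop space $\cL Y$. There is a canonical equivalence
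\[
\Gamma_\fact(\cL Y,E)\simeq E'(X\times L_\bir Y,\;X\times Y),
\]
under which transgression $E'(X,X\times Y)\to\Gamma_\fact(\cL Y,E)$ is pullback along $L_\bir Y\to\Spec k$. Transgression is an equivalence if $Y$ is geometrically retract rational. The same holds for every smooth variety if one uses henselian loops.
\end{thmx}

Some hypothesis on $Y$ is needed. The loop space of an abelian variety has no nontrivial factorization classes. For projective $Y$, transgression can be an equivalence for all $E$ only if $Y$ has a rational decomposition of the diagonal (Corollary \ref{cor-converse}).

\begin{thmx}[Theorem \ref{thm-groups}]\label{thmB}
Let $G$ be a reductive group $X$-scheme. Transgression gives equivalences among the following spectra:
\begin{enumerate}
\item rigidified sections of $E'$ over $BG$;
\item factorization classes on $\Gr_G$ with coefficients in $E$;
\item multiplicative factorization classes on $\cL G$ with coefficients in $E$.
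\end{enumerate}
\end{thmx}

For a torsion abelian group $A$ prime to the characteristic, this gives
\[
H^n_\fact(\Gr_G,A)\cong H^{n+2}_e(BG,A(1))\qquad\text{for all }n.
\]
The range $n\le2$ is the classification of factorization gerbes in \cite{GLy}. For $\mathbb Q_\ell$-coefficients, Theorem \ref{thmB} is closely related to the local duality in the work of Gaitsgory and Lurie on the Atiyah--Bott formula, see \cite{Ga3,Ho}. Our proof uses no root data, only that $G$ is \'etale locally a rational variety. It therefore covers Bruhat--Tits group schemes as well (Example \ref{eg-parahoric}).

Line bundles on singular schemes are not $\bA^1$-invariant, so they need a separate argument. To transgress a central extension of $G$ by $\uK_2$ \cite{BrD}, one needs a residue map from $\uK_2$-gerbes on $X\times S$ with finite support to line bundles on $S$. Gaitsgory \cite[Introduction]{Ga2} singles out the lack of this map for singular $S$ as the main difficulty. He constructs it for smooth and for Artinian $S$; see also \cite{AR} for the smooth case.

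\begin{thmx}[Proposition \ref{prop-residue}, Theorem \ref{thm-levels}]\label{thmC}
The residue map exists for all $S$ and in every characteristic. Given a square root of $\omega_X$, it extends to the sheaf $\uK^\super_{[1,2]}$ of \cite{Zh2}, with values in super line bundles. For split $G$, it transgresses half-integral levels to factorization super line bundles on $\Gr_G$. This functor is an equivalence if $\operatorname{char}k\ne2$.
\end{thmx}

\subsection*{Structure of the article}

Part 1 proves Theorems \ref{thmA} and \ref{thmB}. After the statements in \S\ref{sec-statements}, we show in \S\ref{sec-scanning} that every factorization class is the integral of a unique local class, which depends only on the germ of a loop at a point of $X$. This is an algebraic form of the scanning map of Segal and McDuff \cite{Se1,Mc}. In \S\ref{sec-germs} we identify the space of germs of loops with $L_\bir Y$. The argument owes its main idea to the contractibility of spaces of rational maps \cite{Ga1,Ba}, and it is close in spirit to Levine's description of the zeroth slice \cite{Le}.

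Part 2 proves Theorem \ref{thmC}. We enlarge the support until its complement is a local scheme, where Zariski sheaves have no higher cohomology.

Our results have two limitations. First, the coefficients in Part 1 are $\bA^1$-invariant, insensitive to nilpotents, and have the characteristic inverted. So Theorem \ref{thmA} does not contain the theorem of Kapranov and Vasserot \cite{KV} on factorizing functions of infinitesimal loops. Second, while the functor in Theorem \ref{thmC} is constructed directly, we rely on \cite{Zh2} to prove that it is an equivalence, and to pass from $\Gr_G$ to central extensions of $\cL G$.

\part{Cohomology}

\section{Statements}\label{sec-statements}

In this section we define factorization classes and transgression, and state the results of Part 1. We fix a perfect field $k$ and a smooth connected curve $X$ with smooth compactification $\bar X$. We write $X_S=X\times S$.

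\subsection{Coefficients}

\begin{para}
Presheaves are defined on affine schemes of finite type over $k$. Schemes are separated and of finite type, apart from local rings, henselizations and completions. The value of a presheaf on a henselian local scheme means its stalk.

For a presheaf of spectra $F$ and a presheaf of spaces $A$, put $F(A)=\lim_{T\to A}F(T)$. For a map $A\to B$, put $F(B,A)=\fib(F(B)\to F(A))$. We write $F_Z(W)=F(W,W\setminus Z)$ for $Z$ closed in $W$. If $A$ is a pointed presheaf over $X$, we write $\Gamma_e(A,F)=F(A,X)$.
\end{para}

\begin{para}
An \emph{invariant sheaf} is an $\bA^1$-invariant hypersheaf of spectra for the $h$-topology. Throughout Part 1, $E$ is a $\mathbb P^1$-spectrum of invariant sheaves. Examples are the objects of the large category $\underline{\mathrm{DM}}_h(k,\bZ)$ of \cite{CD} and, for $k=\mathbb C$, the functor $S\mapsto\mathrm{map}(S(\mathbb C)_+,A)$ for any spectrum $A$.

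Let $E'$ be the twist of $E$ by the Thom space of the tangent bundle $\mathcal T$ of $\bar X$. It is an invariant sheaf over $\bar X$. The Pontryagin--Thom map $\mathbf 1\to\Sigma^{-\mathcal T}\bar X_+$ in $\mathrm{SH}(k)$ gives a morphism of sheaves
\[
\operatorname{tr}:E'(\bar X_S)\to E(S).
\]
For fixed $S$, restrict $E$ to an object of $\mathrm{SH}(S)$ and let $p:\bar X_S\to S$ be the projection. Then $\operatorname{tr}$ is the counit $p_*p^!\to\mathrm{id}$, see \cite{Ay} or \cite[\S\S5--6]{Hoy}. Let $x:S\to X$ have graph $\Gamma_x$. Since $x^!p^!=\mathrm{id}$, we get an equivalence
\begin{equation}\label{eq-purity}
\operatorname{tr}:E'_{\Gamma_x}(X_S)\xrightarrow{\ \simeq\ }E(S).
\end{equation}
\end{para}

\subsection{Factorization}

\begin{para}
A \emph{support} over an affine scheme $S$ is a closed subset $Z\subset X_S$, possibly empty, which underlies a relative effective Cartier divisor finite over $S$. Let $\cD$ be the category of pairs $(S,Z)$. A morphism $(S',Z')\to(S,Z)$ is a map $S'\to S$ such that $Z'$ is open and closed in $Z_{S'}$.

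A \emph{factorization space} is a presheaf of spaces on $\cD$ which takes finite disjoint unions of supports to products. We use three examples.
\begin{enumerate}
\item For $Y$ affine over $X$, the loop space $\cL Y(S,Z)=\Hom_X(\mathring D_Z,Y)$, where $\mathring D_Z$ is the punctured formal disc around $Z$.
\item For any $X$-scheme $Y$, the henselian loop space $\cL^hY(S,Z)=\colim_W\Hom_X(W\setminus Z,Y)$, where $W$ runs over the \'etale neighborhoods of $Z$ in $X_S$.
\item For a smooth affine group $X$-scheme $G$, the set $\Gr_G(S,Z)$ of $G$-torsors on $X_S$ trivialized off $Z$.
\end{enumerate}
\end{para}

\begin{para}
Let $\cY$ be any presheaf on $\cD$ and $J$ a finite set. Let $\cY^J(S)$ be the space of triples $(Z,\phi,\xi)$, where $Z$ is a support, $\phi:Z\to J$ is locally constant, and $\xi\in\cY(S,Z)$. It is functorial in the pointed set $J_+$: one composes $\phi$ with the given map and discards the part of $Z$ sent to the base point. For a factorization space, $\cY^J$ classifies $J$-tuples of points with disjoint supports.

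For a presheaf of spectra $F$, we define $\Gamma_\fact(\cY,F)$ as the spectrum of natural transformations $\Sigma^\infty_+\cY^J\to F\otimes J_+$. In other words, it is the end over finite pointed sets
\[
\Gamma_\fact(\cY,F)=\int_{J_+}F(\cY^J)^{\oplus J}.
\]
This is Segal's way \cite{Se2} of saying that a class on $\cY$ is coherently additive on disjoint unions. For a Picard stack $F$ it gives the usual notion. For a group object $\cY$, the spectrum of \emph{multiplicative} factorization classes is $\lim_{[n]}\Gamma_\fact(\cY^{\times n},F[1])$, formed with the bar construction.
\end{para}

\begin{rem}
One usually works over the Ran space, replacing supports by finite subsets of $X(S)$. For $h$-sheaves $F$ this gives the same spectrum. Indeed, every support becomes a union of graphs over a finite flat cover. Two finite subsets of $X(S)$ with the same union of graphs agree on each reduced irreducible component of $S$. So the two versions of $\cY^J$ have the same $h$-sheafification.
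\end{rem}

\subsection{Transgression}

\begin{para}
By excision, $(S,Z)\mapsto E'_Z(X_S)$ is a presheaf on $\cD$. The spectrum of \emph{local classes} on $\cY$ is
\[
\Gamma_\loc(\cY,E')=\lim_{(S,Z)\to\cY}E'_Z(X_S).
\]
Taking traces turns a local class into a factorization class. We construct this map in \S\ref{sec-integration} and denote it by $\int$.
\end{para}

\begin{thm}\label{thm-scanning}
For every presheaf $\cY$ on $\cD$, the map $\int:\Gamma_\loc(\cY,E')\to\Gamma_\fact(\cY,E)$ is an equivalence.
\end{thm}

\begin{para}\label{para-transgression}
A loop $\gamma:W\setminus Z\to Y$ gives a map of pairs $(W,W\setminus Z)\to(X,Y)$, hence a map $E'(X,Y)\to E'_Z(W)\simeq E'_Z(X_S)$. Likewise, a point of $\Gr_G(S,Z)$ gives a map of pairs $(X_S,X_S\setminus Z)\to(BG,X)$. In both cases pullback produces local classes, and composing with $\int$ defines \emph{transgression}:
\begin{align}
E'(X,Y)&\to\Gamma_\fact(\cL^hY,E),\label{eq-tr-loops}\\
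\Gamma_e(BG,E')&\to\Gamma_\fact(\Gr_G,E).\label{eq-tr-gr}
\end{align}
A formulation that includes all coherences is given in \S\ref{para-transgression-germs}. The composition of \eqref{eq-tr-loops} with $E'(Y)[-1]\to E'(X,Y)$ sends a class $\kappa$ to the residue of $\gamma^*\kappa$.
\end{para}

\begin{para}
A presheaf of spaces on smooth $k$-schemes is \emph{birational} if it takes finite disjoint unions to products and dense open immersions to equivalences. Let $L_\bir$ be the localization onto such presheaves.

A smooth $X$-scheme $Y$ is \emph{locally retract rational} if, after passing to an \'etale cover of $X$, some dense open of $Y$ is a retract of a dense open of $\bA^n_X$. Reductive group schemes have this property, since they are \'etale locally split.
\end{para}

\begin{thm}\label{thm-loops}
Let $Y$ be a smooth $X$-scheme.
\begin{enumerate}
\item If $Y$ is locally retract rational, then \eqref{eq-tr-loops} is an equivalence.
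\item If $Y=X\times Y_0$, there is a canonical equivalence $\Gamma_\fact(\cL^hY,E)\simeq E'(X\times L_\bir Y_0,Y)$. It identifies \eqref{eq-tr-loops} with pullback along $L_\bir Y_0\to\Spec k$.
\item If $Y$ is affine over $X$, then $\Gamma_\fact(\cL Y,E)\to\Gamma_\fact(\cL^hY,E)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-groups}
Let $G$ be a smooth affine group $X$-scheme which is locally retract rational. Then \eqref{eq-tr-gr} is an equivalence. Transgression also identifies $\Gamma_e(BG,E')$ with the spectrum of multiplicative factorization classes on $\cL G$.
\end{thm}

\subsection{Examples}

\begin{eg}
An abelian variety $Y_0$ represents a birational presheaf, so $\Gamma_\fact(\cL^hY,E)=0$. If $Y_0$ is a dense open of a smooth projective curve $C$ of positive genus, then $L_\bir Y_0=C$. So the factorization classes on its loop space are the sections of $E'$ over $X\times C$ supported at the punctures.
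\end{eg}

\begin{eg}
Take $Y_0=\Gm^n$ and $E=\bZ(n-1)[n-1]$. The summand of $E'(X,Y)$ which is reduced in each variable is $\Gamma(X,\bZ(0))$. Hence the corresponding factorization classes on $(\cL\Gm)^n$ form a free module of rank one over $\bZ[1/p]$, where $p$ is the exponential characteristic. It is generated by the residue of the symbol $\{u_1,\dots,u_n\}$. The case $n=2$ is a counterpart of \cite[Corollary D]{Zh2}.
\end{eg}

\begin{eg}\label{eg-parahoric}
Theorem \ref{thm-groups} applies to every smooth affine group $X$-scheme whose generic fiber is semisimple and either simply connected or adjoint. By Steinberg's theorem, the generic fiber becomes quasi-split on an \'etale cover of $X$. A maximal torus of a Borel subgroup is then induced, so the big cell is rational.
\end{eg}

\begin{cor}\label{cor-converse}
Let $Y_0$ be smooth, projective and geometrically connected. If \eqref{eq-tr-loops} is an equivalence for every $E$, then the class of the generic point in $\CH_0((Y_0)_{k(Y_0)})_{\mathbb Q}$ comes from $\CH_0(Y_0)_{\mathbb Q}$.
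\end{cor}

\begin{proof}
The functor $\cF(T)=\CH_0((Y_0)_{k(T)})_{\mathbb Q}$ on connected smooth schemes is a birational sheaf with transfers \cite{KS2}. By Voevodsky's cancellation theorem and the equivalence $\mathrm{DM}(k,\mathbb Q)\simeq\mathrm{DM}_h(k,\mathbb Q)$ \cite{CD}, there is an $E$ with $E'=\cF$ on smooth $k$-schemes. The presheaf $\cF(X\times-)$ is birational, so $E'(X\times L_\bir Y_0)=\cF(X\times Y_0)$. By Theorem \ref{thm-loops}(2), the hypothesis says that $\cF(X)\to\cF(X\times Y_0)$ is bijective. Restricting to a closed point of $X$ and taking norms shows that $\cF(\Spec k)\to\cF(Y_0)$ is surjective.
\end{proof}

\section{Scanning}\label{sec-scanning}

In this section we construct $\int$ and prove Theorem \ref{thm-scanning}.

\subsection{Integration}\label{sec-integration}

\begin{para}
For $(S,Z)\in\cD$, let $\Th(S,Z)=\bar X_S/(\bar X_S\setminus Z)$, a Nisnevich sheaf of pointed sets over $\bar X$. It does not change if $\bar X_S$ is replaced by an \'etale neighborhood of $Z$. Hence it is a functor on $\cD$, and it is concentrated over $X$. Extend it by colimits to a functor $\Th$ from presheaves on $\cD$ to pointed Nisnevich sheaves of spaces. By definition,
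\[
\Gamma_\loc(\cY,E')=\Gamma_e(\Th(\cY),E').
\]
\end{para}

\begin{para}
Both $\Gamma_\loc$ and $\Gamma_\fact$ take colimits in $\cY$ to limits. So it suffices to define $\int$ naturally on the presheaf $h$ represented by $(S,Z)$. A $T$-point of $h^J$ is a map $s:T\to S$ together with a locally constant function $\phi:Z_T\to J_+$. We define a map of sheaves of sets over $\bar X$,
\begin{equation}\label{eq-scan}
\bar X\times h^J\to\Th(S,Z)\wedge J_+,\qquad(x,s,\phi)\mapsto(x,s)\wedge j.
\end{equation}
Here we work Zariski locally on $T$, so that $\phi$ takes a single value $j$ on $\Gamma_x\cap Z_T$. If this intersection is empty, then $(x,s)$ is the base point and the choice of $j$ does not matter.

The map \eqref{eq-scan} is natural in $J_+$ and in $(S,Z)$. Pullback along it, followed by the trace, defines
\[
\textstyle\int:\displaystyle E'_Z(X_S)\to\int_{J_+}E'(\bar X\times h^J)^{\oplus J}\xrightarrow{\operatorname{tr}}\int_{J_+}E(h^J)^{\oplus J}=\Gamma_\fact(h,E).
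\]
Its value at a decomposition $Z=\bigsqcup_jZ_j$ is the tuple of traces of the components in $E'_Z(X_S)=\bigoplus_jE'_{Z_j}(X_S)$.
\end{para}

\begin{proof}[Proof of Theorem \ref{thm-scanning}]
We may assume $\cY=h$. For $S'\to S$, let $N(S')$ be the fiber of $\int$ for the pair $(S',Z_{S'})$. The formation of $h^J$ commutes with base change, so $N$ is an $h$-sheaf over $S$. We must show $N=0$. By descent along a finite flat cover, it suffices to show $N(S)=0$ when $Z$ is the union of the graphs of finitely many maps $x_i:S\to X$, $i\in I$.

For $\phi:I\to J_+$, let $U_\phi\subset S$ be the open subset on which $x_i\ne x_{i'}$ whenever $\phi(i)\ne\phi(i')$. Then
\[
h^J=\coprod_{\phi:I\to J_+}U_\phi .
\]
For a quotient $q:I\twoheadrightarrow\bar I$, let $\Delta\subset U_q$ be the closed subset on which $x_i=x_{i'}$ whenever $q(i)=q(i')$. These subsets stratify $S$. Filtering $S$ by the number of distinct points and using Zariski excision, we reduce to showing $N_\Delta(U_q)=0$ for each $q$. We replace $S$ by $U_q$.

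If $\phi$ factors through $\bar I$, then $U_\phi=S$. Otherwise $U_\phi$ does not meet $\Delta$. So the target of $\int$, taken with supports in $\Delta$, is
\[
\int_{J_+}\ \prod_{\Hom(\bar I_+,J_+)}E_\Delta(S)^{\oplus J}\simeq E_\Delta(S)^{\oplus\bar I}.
\]
This is the Yoneda lemma, and the equivalence is evaluation at the decomposition of $Z$ given by $q$.

Choose $x_c$ among the $x_i$ in each class $c\in\bar I$. Over $\Delta$, the set $Z$ is the disjoint union of the graphs of the $x_c$. So the source of $\int$, taken with supports in $\Delta$, is
\[
\bigoplus_{c\in\bar I}E'_{\Gamma_{x_c}\cap X_\Delta}(X_S).
\]
The map between the two direct sums is the sum of the traces. It is an equivalence by \eqref{eq-purity}, applied over $S$ and over $S\setminus\Delta$.
\end{proof}

\subsection{Stalks}

\begin{lem}\label{lem-stalk}
Let $x:T\to X$ be a henselian local scheme over $X$, and let $x_0$ be the closed point of $\Gamma_x$. There is a natural equivalence
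\[
\Th(\cY)(T)\simeq*\sqcup\coprod_Z\cY(T,Z),
\]
where $Z$ runs over the connected supports over $T$ containing $x_0$.
\end{lem}

\begin{proof}
Both sides preserve colimits in $\cY$, as functors to pointed spaces. Suppose $\cY$ is represented by $(S,Z')$. Then both sides are naturally the pointed set of maps $T\to S$ with $x_0\in Z'_T$. On the right, $Z$ is the component of $Z'_T$ through $x_0$.
\end{proof}

\section{Germs}\label{sec-germs}

In this section we compute $\Th(\cL^hY)$ and $\Th(\Gr_G)$, and deduce Theorems \ref{thm-loops} and \ref{thm-groups}.

\subsection{Weak equivalences}

\begin{para}
A map of presheaves of spaces over a base scheme is a \emph{weak equivalence} if it induces an equivalence on every invariant sheaf over that base. Examples are $\bA^1$-homotopy equivalences and maps which are equivalences on Nisnevich or \'etale stalks. Weak equivalences are stable under colimits, retracts, products and change of base, and they can be detected on an \'etale cover of the base. A map $A\to B$ is a weak equivalence if its base change along every $T\to B$ is one over $T$. Any presheaf of $\cO$-modules is contractible, by scaling.
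\end{para}

\begin{lem}\label{lem-moving}
Let $V$ be an increasing union of finite-dimensional vector spaces $V_N$. Suppose that the group presheaf $V\otimes\cO$ acts on a presheaf of sets $B$, and let $A\subset B$. For $b\in B(T)$, let $U_b\subset V\times T$ be the locus of $v$ with $v\cdot b\in A$. Assume that $U_b\cap(V_N\times T)$ is an open subscheme whose complement has codimension at least $N$ in each fiber over $T$. Then $A\to B$ is a weak equivalence.
\end{lem}

\begin{proof}
The inclusion $A\to V\times A$ is a weak equivalence, and the fiber of the action map $V\times A\to B$ over $b$ is isomorphic to $U_b$. So we must show that $U_b\to T$ is a weak equivalence. The argument is similar to \cite[\S4.2]{MV}.

It suffices to show that the simplicial presheaf $T'\mapsto U_b(\Delta^\bullet_{T'})$ over $T$ is \'etale locally a contractible Kan complex. A compatible family of maps from the faces of $\Delta^n_{T'}$ to $U_b$ extends to a map $u:\Delta^n_{T'}\to V$. Let $s$ be the product of the barycentric coordinates. For $N$ large, consider the maps $u+sv$ with $v\in V_N$. They agree with $u$ on the boundary. The pairs $(q,v)$ with $s(q)\ne0$ and $u(q)+s(q)v\notin U_b$ form a set of dimension at most
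\[
n+\dim T'+\dim V_N-N.
\]
This is less than $\dim V_N$ for large $N$. So $u+sv$ lands in $U_b$ for some $v$ defined over a finite extension of $k$.
\end{proof}

\begin{lem}\label{lem-monoid}
Let $M$ be a weakly contractible presheaf of commutative monoids. Let $A\to B$ be a map of presheaves of $M$-sets which becomes bijective after inverting the action of $M$. Then it is a weak equivalence.
\end{lem}

\begin{proof}
The map from $A$ to its homotopy orbits $A_{hM}=|M^\bullet\times A|$ is a weak equivalence, and likewise for $B$. On each test scheme, $A[M^{-1}]$ is a filtered colimit of copies of $A$ along multiplications by elements of $M$. Each of these is homotopic to the identity on $A_{hM}$, because $M$ is commutative. Hence $A_{hM}\simeq A[M^{-1}]_{hM}\simeq B[M^{-1}]_{hM}\simeq B_{hM}$.
\end{proof}

\subsection{Germs of loops}

\begin{para}
Consider affine schemes $x:T\to X$ which factor through an affine open of $X$ carrying an \'etale function $z$. They form a covering sieve, so it is enough to define presheaves over $X$ on them.

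Let $R(T)$ be the ring of the henselization of $X_T$ along $\Gamma_x$. We regard $\Spec R(T)$ as an $X$-scheme through the projection $X_T\to X$. The ideal of $\Gamma_x$ is generated by $t=z-z(x)$, and each element of $R(T)$ has a Taylor expansion in $\cO(T)[\![t]\!]$. Let $M(T)\subset R(T)$ consist of the elements whose expansion is nonzero at every point of $T$. By the fiberwise criterion for flatness, they are nonzerodivisors and cut out $T$-flat divisors. Put
\[
\cK(T)=R(T)[M(T)^{-1}].
\]
An element $f/m$ of $\cK(T)$ is a unit exactly when $f\in M(T)$.

If $T$ is henselian local, then $R(T)$ is the henselization of $X_T$ at $x_0$. In this case $M(T)$ is the complement of the prime ideal $\mathfrak m_TR(T)$, so $\cK(T)$ is a local ring.
\end{para}

\begin{para}
For a smooth $X$-scheme $Y$ we define presheaves over $X$:
\[
Y^+(T)=Y(R(T)),\qquad Y^\gen(T)=Y(\cK(T)).
\]
Let $Y^\sharp(T)$ be the set of pairs $(D,\gamma)$, where $D\subset\Spec R(T)$ is the zero set of an element of $M(T)$ and $\gamma$ is an $X$-morphism from the complement of $D$ to $Y$. Taking $D=\emptyset$ embeds $Y^+$ in $Y^\sharp$.

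Similarly, let $\Gr^\sharp(T)$ be the set of pairs consisting of such a $D$ and a $G$-torsor on $\Spec R(T)$ trivialized off $D$. It is pointed by $D=\emptyset$. All these constructions commute with \'etale base change on $X$.
\end{para}

\begin{lem}\label{lem-germs}
There are canonical equivalences of pointed Nisnevich sheaves over $X$,
\[
\Th(\cL^hY)\simeq Y^\sharp/Y^+,\qquad\Th(\Gr_G)\simeq\Gr^\sharp.
\]
\end{lem}

\begin{proof}
Let $\gamma:W\setminus Z\to Y$ represent a point of $\cL^hY(S,Z)$. A $T$-point of $W$ lying over $(x,s)\in X_S(T)$ extends uniquely to a map $\Spec R(T)\to W$ over $\mathrm{id}\times s$. Pulling back $Z$ and $\gamma$ gives, locally on $T$, a point of $Y^\sharp$. It lies in $Y^+$ if the $T$-point avoids $Z$. We obtain a map of sheaves of sets
\[
\Th(S,Z)=W/(W\setminus Z)\to Y^\sharp/Y^+.
\]
It is independent of $W$ and natural in $(S,Z,\gamma)$. This defines $\Th(\cL^hY)\to Y^\sharp/Y^+$. The second map is defined in the same way.

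We compare stalks by Lemma \ref{lem-stalk}. Let $T$ be henselian local and $f\in M(T)$ a nonunit. Then $R(T)/f$ is flat over $T$. It is the henselization of a quasi-finite $T$-scheme at a point of the closed fiber, so it is finite over $T$. By Nakayama's lemma it defines a closed subscheme of $X_T$, hence a connected support through $x_0$. Conversely, such a support is the zero set of a henselian local divisor, which lifts to $\Spec R(T)$ and is principal there. In either case $\Spec R(T)$ is the limit of the \'etale neighborhoods of the support. This proves the first claim. For the second we also use that torsors trivialized off $Z$ can be glued from an \'etale neighborhood of $Z$.
\end{proof}

\begin{para}\label{para-transgression-germs}
Restriction to $\Gamma_x$ gives maps $Y^+\to Y$ and $\Gr^\sharp\to BG$. The local classes described in \S\ref{para-transgression} are the pullbacks along
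\[
(Y^\sharp,Y^+)\to(X,Y)\qquad\text{and}\qquad(\Gr^\sharp,X)\to(BG,X).
\]
We take this as their definition. It is functorial in $Y$ and in $G$.
\end{para}

\begin{lem}\label{lem-basic}
The maps $M\to X$, $Y^+\to Y$ and $Y^\sharp\to Y^\gen$ are weak equivalences.
\end{lem}

\begin{proof}
We work locally on $X$. Let $V=k[z]$, filtered by the polynomials of degree less than $N$, act on $R$ by translation. The condition $f+v\in M$ is open, and it fails for at most one $v$ in each geometric fiber. So $M\to R$ is a weak equivalence by Lemma \ref{lem-moving}, and $R$ is contractible.

A point $y\in Y(T)$ factors, locally on $T$, through an open subset of $Y$ with an \'etale map to $\bA^d_X$. By Hensel's lemma, the fiber of $Y^+$ over $y$ is then a coset of $tR^d$, which is contractible.

Finally, let $m\in M$ act on $Y^\sharp$ by adding its zero set to $D$, and let it act trivially on $Y^\gen$. Then $Y^\sharp[M^{-1}]=Y^\gen$, so Lemma \ref{lem-monoid} applies.
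\end{proof}

\subsection{Balls}

\begin{para}\label{para-balls}
We need an explicit form of the implicit function theorem, in the style of Elkik \cite{El}. Suppose that $X$ is affine and that $Y$ is affine and \'etale over $\bA^d_X$. Then
\[
Y=\{(a,y)\in\bA^{d+r}_X:P(a,y)=0\},
\]
where $P$ is an $r$-tuple of polynomials whose Jacobian matrix $\partial_yP$ is invertible on $Y$ \cite[Tag 00U9]{Stacks}.

Let $(R,\mathfrak a)$ be a henselian pair of $\cO(X)$-algebras, let $R\subset K$ be a ring extension, and let $g\in R\cap K^\times$. A \emph{ball of radius $g$} is a coset of $g^2R^d\oplus g\mathfrak a^r$ in $K^{d+r}$. We call it \emph{admissible} if, for a point $(a,y)$ in it, there is an identity of polynomials in $(v,w)$
\begin{equation}\label{eq-ball}
P(a+g^2v,\,y+gw)=Q\cdot(w+H(v,w)),
\end{equation}
with $Q\in\mathrm{GL}_r(K)$ and $H\in\mathfrak a[v,w]^r$. Translating $(v,w)$ shows that this condition does not depend on the point. Differentiating in $w$ at the origin shows that one may always take $Q=g\,\partial_yP(a,y)$.
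\end{para}

\begin{lem}\label{lem-balls}
In the setting of \S\ref{para-balls}:
\begin{enumerate}
\item If $\beta$ is an admissible ball through $(a,y)$, then the projection $Y(K)\cap\beta\to a+g^2R^d$ is bijective.
\item For $b\in Y(K)$ there are finitely many elements $c_i\in K$ and integers $e_i\ge1$, independent of $g$, such that the ball of radius $g$ through $b$ is admissible exactly when $c_ig^{e_i}\in\mathfrak a$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $v\in R^d$, Hensel's lemma gives a unique solution $w\in\mathfrak a^r$ of $w+H(v,w)=0$. This proves (1). For (2), take $Q=g\,\partial_yP(b)$ in \eqref{eq-ball} and expand. Since $P(b)=0$, the monomials $v^\mu w^\nu$ occurring in $H$ satisfy $2|\mu|+|\nu|\ge2$. Their coefficients have the form $c\,g^{2|\mu|+|\nu|-1}$ with $c$ independent of $g$.
\end{proof}

\begin{prop}\label{prop-birational}
Let $Y$ be smooth over $X$ and let $U\subset Y$ be a dense open. Then $U^\gen\to Y^\gen$ is a weak equivalence.
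\end{prop}

\begin{proof}
We may assume that $X$ is affine with an \'etale function $z$. The stalks of $\cK$ are local rings. So for any open cover of $Y$, the presheaf $Y^\gen$ is stalkwise the colimit of the induced \v Cech nerve. We may therefore assume that $Y$ is as in \S\ref{para-balls}.

Then $U$ contains the open subset $Y_\delta=\{\delta(a)\ne0\}$ for some nonzero $\delta\in\cO(\bA^d_X)$. It suffices to treat inclusions of the form $Y_\delta\subset Y$. Indeed, applying this case to an affine cover of $U$ also handles $Y_\delta\subset U$.

We use the balls for the pair $(R,tR)$ and the ring $K=\cK$. Let $B\subset Y^\gen\times M$ consist of the pairs $(b,g)$ such that the ball of radius $g$ through $b$ is admissible. By Lemma \ref{lem-balls}(2), these $g$ form a nonempty ideal of $M(T)$ for each $b\in Y^\gen(T)$. One example is $t$ times a common denominator of the $c_i$. By Lemmas \ref{lem-monoid} and \ref{lem-basic}, the maps
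\[
B\to Y^\gen\times M\to Y^\gen
\]
are weak equivalences. Let $A\subset B$ be the preimage of $Y_\delta^\gen$. For the same reason $A\to Y_\delta^\gen$ is a weak equivalence. It remains to compare $A$ and $B$.

By Lemma \ref{lem-balls}(1), the group $V=k[z]^d$ acts on $B$. An element $v$ fixes $g$ and moves $b=(a,y)$ to the unique point of $Y^\gen$ in the same ball whose first coordinate is $a+g^2v$. This point lies in $A$ exactly when $\delta(a+g^2v)$ is a unit of $\cK$. Let $V_N\subset V$ consist of the tuples of degree less than $N$. The condition is open on $V_N\times T$, since it asks for some Taylor coefficient of a numerator to be nonzero.

Over a geometric point $\Spec\kappa\to T$, the expression $\delta(a+g^2v)$ is a nonzero polynomial in $v$ over the field $\kappa(\!(t)\!)$, and $\kappa[z]$ embeds in this field. The zero set of any such polynomial has codimension at least $N$ in $V_N\otimes\kappa$. This follows by induction on $d$: either its leading coefficient in $v_d$ vanishes at $(v_1,\dots,v_{d-1})$, or only finitely many values of $v_d$ are possible. Lemma \ref{lem-moving} now applies.
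\end{proof}

\begin{prop}\label{prop-formal}
Let $Y$ be smooth and affine over $X$, and let $(S,Z)\in\cD$. The map $\cL^hY(S',Z_{S'})\to\cL Y(S',Z_{S'})$ is a weak equivalence of presheaves in $S'$ over $S$.
\end{prop}

\begin{proof}
Working locally on $S$, we may assume that $X$ is affine and that $Z$ is cut out, in a neighborhood, by one equation $f$. Embed $Y$ in $\bA^d_X$ and split the tangent sequence. The resulting map from the normal bundle to $\bA^d_X$ is \'etale on an affine neighborhood of the zero section. As $Y$ is a retract of this neighborhood, we may assume that $Y$ is as in \S\ref{para-balls}.

Let $R$ and $\hat R$ be the henselization and the completion of $X_{S'}$ along $f$. We must compare $Y(R[1/f])$ and $Y(\hat R[1/f])$. We use the balls of radius $f^n$ for the pairs $(R,fR)$ and $(\hat R,f\hat R)$. The two sets of balls coincide, because $R[1/f]/f^mR=\hat R[1/f]/f^m\hat R$ for all $m$.

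The two notions of admissibility also coincide. To see this, choose a center with coordinates in $R[1/f]$ and take $Q=f^n\partial_yP$ at this center. The map $R\to\hat R$ is faithfully flat. So $Q$ is invertible over $R[1/f]$ if it is invertible over $\hat R[1/f]$, and $f\hat R\cap R[1/f]=fR$.

Let $A_n\subset Y(R[1/f])$ and $B_n\subset Y(\hat R[1/f])$ consist of the points whose ball of radius $f^n$ is admissible. By Lemma \ref{lem-balls}(1), both map to the presheaf of admissible balls with contractible fibers, namely cosets of $f^{2n}R^d$ and $f^{2n}\hat R^d$. So $A_n\to B_n$ is a weak equivalence. By Lemma \ref{lem-balls}(2), both sequences are increasing and exhaustive.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-loops}]
Theorem \ref{thm-scanning} and Lemmas \ref{lem-germs} and \ref{lem-basic} give
\[
\Gamma_\fact(\cL^hY,E)\simeq E'(Y^\sharp,Y^+)\simeq E'(Y^\gen,Y^+).
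\]
Transgression is pullback along $(Y^\gen,Y^+)\to(X,Y)$, and $Y^+\to Y$ is a weak equivalence.

(1) We must show that $Y^\gen\to X$ is a weak equivalence. This is \'etale local on $X$. By Proposition \ref{prop-birational}, $Y^\gen$ is then a retract, up to weak equivalence, of $(\bA^n_X)^\gen=\cK^n$. The latter is contractible.

(2) For a presheaf $A$ over $X$, the spectrum $E'(A)$ can be computed using only test schemes which are smooth over $k$. Indeed, by de Jong's theorem \cite{dJ} every test scheme has an $h$-cover by smooth ones. So a map which is an equivalence on smooth test schemes is $h$-locally surjective, and so are its iterated diagonals. It is therefore $\infty$-connective.

For $T$ smooth over $k$, the rings $R(T)$ and $\cK(T)$ are filtered colimits of smooth $k$-algebras. So for every presheaf $\cF$ on smooth $k$-schemes we may define $\cF^+$ and $\cF^\gen$ by evaluating on these colimits. We get maps
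\[
X\times\cF\to\cF^+\to\cF^\gen,
\]
where the first is induced by $\Spec R(T)\to T$. All three terms preserve colimits in $\cF$. We make three observations.
\begin{itemize}
\item The first map induces an equivalence on $E'$. For representable $\cF$ this is Lemma \ref{lem-basic}, and the general case follows by taking colimits.
\item If $\cF$ is birational, the second map is an equivalence. Indeed, inverting an element of $M(T)$ replaces a small enough \'etale neighborhood of $\Gamma_x$ by a dense open subset.
\item The functor $\cF\mapsto E'(\cF^\gen)$ inverts $\cF\to L_\bir\cF$. It takes colimits to limits, and it inverts dense open immersions by Proposition \ref{prop-birational}. It takes finite disjoint unions of schemes to products because the stalks of $\cK$ are local.
\end{itemize}
Put $L=L_\bir Y_0$. The three observations give equivalences
\[
E'(Y^\gen,Y^+)\to E'(Y^\gen,Y)\leftarrow E'(L^\gen,Y)\to E'(X\times L,Y),
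\]
which are compatible with the pullbacks from $E'(X,Y)$.

(3) The fiber of $\cY^J$ over a point $(S,Z,\phi)$ is the presheaf $S'\mapsto\cY(S',Z_{S'})$. So $(\cL^hY)^J\to(\cL Y)^J$ is a weak equivalence for every $J$, by Proposition \ref{prop-formal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-groups}]
Since $G$ is smooth, a torsor on $\Spec R(T)$ is trivial once it is trivial on $\Gamma_x$. Hence $\Gr^\sharp$ is \'etale locally the quotient of $G^\sharp$ by the free action of $G^+$. The map $\Gr^\sharp\to BG$ is thus the realization of the simplicial map
\[
G^\sharp\times_X(G^+)^n\to G^n.
\]
Here $G^+\to G$ and $G^\sharp\to G^\gen$ are weak equivalences by Lemma \ref{lem-basic}. So is $G^\gen\to X$, by the proof of Theorem \ref{thm-loops}(1). Therefore $\Gr^\sharp\to BG$ is a pointed weak equivalence. By Lemma \ref{lem-germs} and Theorem \ref{thm-scanning}, the map \eqref{eq-tr-gr} is an equivalence.

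For the loop group, apply Theorem \ref{thm-loops}(1) and (3) to the simplicial $X$-scheme $G^\bullet$. We obtain
\[
\lim_{[n]}\Gamma_\fact(\cL(G^n),E[1])\simeq\lim_{[n]}E'(X,G^n)[1]\simeq E'(X,BG)[1].
\]
The last term is the cofiber of $E'(X)\to E'(BG)$. This map is split by the base point, so its cofiber is $\Gamma_e(BG,E')$.
\end{proof}

\part{$K$-theory}

\section{Levels}

In this section we prove Theorem \ref{thmC}. We construct the residue map in \S\ref{sec-residue} and apply it to $\Gr_G$ in \S\ref{sec-levels}.

\subsection{Residues}\label{sec-residue}

\begin{para}
We use the Zariski sheafifications $\uK_{\ge n}$, $\uK_{[1,2]}$ and $\uK_2$ of the truncations of algebraic $K$-theory, viewed as sheaves of spectra. In \cite[\S1.3]{Zh2}, the pointed map $\cL\mapsto[\cL]-[\cL^{-1}]$ is lifted to a map of sheaves of spectra $\Sq:\Pic\to\uK_{[1,2]}$, and $\uK^\super_{[1,2]}$ is defined as its cofiber. Similarly, the sheaf $\Pic^\super$ of super line bundles is the cofiber of the map $n\mapsto(\cO,2n)$ from $\bZ$ to the sheaf $\Pic^\bZ$ of graded line bundles.

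For a Zariski sheaf of spectra $F$ over $X$, let $F_c$ be the Nisnevich sheafification of
\[
S\mapsto\colim_ZF_Z(X_S),
\]
where $Z$ runs over the directed set of supports. The functor $F\mapsto F_c$ is exact. The next lemma replaces the Gersten resolution.
\end{para}

\begin{lem}\label{lem-cousin}
Let $T$ be henselian local. Then
\[
F_c(T)\simeq\bigoplus_x\fib(F_x\to F_{\eta_x}).
\]
Here $x$ runs over the closed points of the closed fiber of $X_T$, the point $\eta_x$ is the generic point of the component of that fiber containing $x$, and $F_x$, $F_{\eta_x}$ are Zariski stalks. In particular, if $F$ is $n$-connective, then $F_c$ is $(n-1)$-connective.
\end{lem}

\begin{proof}
A support $Z$ over $T$ is a finite disjoint union of local supports $Z_x$. Every open neighborhood of $x$ contains $Z_x$. Zariski excision and passage to the limit therefore give $F_Z(X_T)=\bigoplus_xF_{Z_x}(\Spec\cO_x)$, where $\cO_x$ is the local ring of $X_T$ at $x$.

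Each $Z_x$ is the zero set of a nonunit $f\in\cO_x$ which does not vanish at $\eta_x$. Conversely, the zero scheme of such an $f$ is flat and quasi-finite over $T$ at $x$. Since $T$ is henselian, $\cO_x/f$ is finite over $T$ and defines a local support. Inverting all these $f$ gives the local ring at $\eta_x$.
\end{proof}

\begin{prop}\label{prop-residue}
There is a canonical morphism $(\uK_2[2])_c\to\Pic$. A square root $\omega^{1/2}$ of $\omega_X$ determines morphisms
\[
(\uK_{[1,2]})_c\to\Pic^\bZ,\qquad(\uK^\super_{[1,2]})_c\to\Pic^\super.
\]
For an effective relative divisor $D$ finite over $S$, they send the class $[\cO(D)]-[\cO]$, with its support in $D$, to $\det p_*(\omega^{1/2}(D)|_D)$, where $p:X_S\to S$ is the projection.
\end{prop}

\begin{proof}
Let $\mathbf K$ be nonconnective $K$-theory. By \cite{TT}, $\mathbf K_Z(X_S)$ is the $K$-theory of perfect complexes supported on $Z$. The functor $\mathcal E\mapsto Rp_*(\mathcal E\otimes\omega^{1/2})$ takes these to perfect complexes on $S$, compatibly with base change. We obtain maps of Nisnevich sheaves
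\[
(\uK_{\ge1})_c\to\mathbf K_c\to\mathbf K.
\]
The source is connective by Lemma \ref{lem-cousin}. So the composition lifts to $\tau_{\ge0}\mathbf K$, which maps to $\Pic^\bZ$ by the determinant. By the same lemma, $(\uK_{\ge3})_c$ is $2$-connective. The space of maps from it to $\Pic^\bZ$ is therefore contractible. This gives $(\uK_{[1,2]})_c\to\Pic^\bZ$, with the stated value on $[\cO(D)]-[\cO]$.

The same construction works without the factor $\omega^{1/2}$. Its restriction to $(\uK_2[2])_c$, which is $1$-connective, lands in $\Pic$. This is the first morphism.

It remains to pass to the cofibers. By Lemma \ref{lem-cousin}, $\Pic_c$ is discrete, with stalks $\bigoplus_x\cO_{\eta_x}^\times/\cO_x^\times$. It is thus the group completion of the sheaf of monoids $\coprod_dX^{(d)}$ of effective divisors. Let $\ell:\Pic_c\to\Pic^\bZ$ be the composition of $\Sq$ with the map just constructed. We must identify $\ell$ with $(\cO,2\deg)$ as a monoidal functor, and it suffices to do so on effective divisors. For $D$ of degree $d$, we have
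\[
\ell(D)=\det p_*(\omega^{1/2}(D)|_D)\otimes\det p_*(\omega^{1/2}|_D).
\]
This has degree $2d$. The residue pairing makes the two vector bundles dual, so it trivializes the underlying line bundle.

For disjoint divisors, the monoidal structure of $\ell$ is the one induced by direct sum. This is because any map of Zariski sheaves, in particular $\Sq$, respects the decomposition $F_{Z\sqcup Z'}=F_Z\oplus F_{Z'}$. If $D$ is a sum of $d$ disjoint sections $x_i$, the trivialization of $\ell(D)$ therefore differs from the product of those of the $\ell(x_i)$ by a Koszul sign depending only on $d$. We multiply the trivialization over $X^{(d)}$ by this sign. The resulting trivializations are multiplicative over the dense open subset of $X^{(d)}\times X^{(e)}$ where all points are distinct. They are then multiplicative everywhere, since this scheme is reduced.
\end{proof}

\subsection{Transgression of levels}\label{sec-levels}

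\begin{para}
Let $G$ be a split reductive group, viewed over $X$, and fix $\omega^{1/2}$. A \emph{half-integral level} is a rigidified section $\kappa$ of $\uK^\super_{[1,2]}$ over the Zariski classifying stack of $G$ \cite{Zh2}. Write $\mathsf{Lev}(G)$ for their Picard groupoid. Write $\mathsf{Fact}(G)$ for the Picard groupoid of factorization super line bundles on $\Gr_G$ over the Ran space.

Let $\cP$ be a $G$-torsor on $X_S$ trivialized off a support $Z$. It extends to $\bar X_S$. By \cite[Theorem 2]{DS}, it becomes Zariski locally trivial after an \'etale cover of $S$. Then $\cP^*\kappa$ is a section of $\uK^\super_{[1,2]}$ with support in $Z$. Its residue is a super line bundle, which descends to $S$.

If $Z$ is a disjoint union, then $\cP^*\kappa$ is the sum of the sections attached to the pieces, by excision. The residue is a map of spectra, so this gives commutative and associative factorization isomorphisms. Since $\Gr_G$ is of ind-finite type over the Ran space, test schemes of finite type suffice. We have defined a symmetric monoidal functor, natural in $G$,
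\begin{equation}\label{eq-tr-levels}
\mathsf{Lev}(G)\to\mathsf{Fact}(G).
\end{equation}
The first map of Proposition \ref{prop-residue} likewise transgresses central extensions of $G$ by $\uK_2$ to factorization line bundles. This needs neither $\omega^{1/2}$ nor the hypothesis on the characteristic made in \cite{Ga2}.
\end{para}

\begin{thm}\label{thm-levels}
If $\operatorname{char}k\ne2$, then \eqref{eq-tr-levels} is an equivalence.
\end{thm}

\begin{proof}
Let $H\subset G$ be a split maximal torus with cocharacter lattice $\Lambda$. Let $H_\simp\subset G_\simp$ be the simply connected forms. We use the classification in \cite[Theorems A and B, \S2.4, \S\S4.2--4.4]{Zh2}. For both $\mathsf P=\mathsf{Lev}$ and $\mathsf P=\mathsf{Fact}$, it gives the following.
\begin{enumerate}
\item As a Zariski stack on $X$, $\mathsf P(H)$ has $\pi_1=\Hom(\Lambda,\Gm)$, and $\pi_0$ is the group of symmetric bilinear forms on $\Lambda$.
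\item Restriction to $H_\simp$ identifies $\mathsf P(G_\simp)$ with the discrete group of even Weyl-invariant forms.
\item Restriction identifies $\mathsf P(G)$ with the full subgroupoid of $\mathsf P(H)\times_{\mathsf P(H_\simp)}\mathsf P(G_\simp)$ on which the form is Weyl-invariant.
\end{enumerate}
By naturality, it suffices to show for a split torus that \eqref{eq-tr-levels} preserves the form and is bijective on $\pi_1$.

The Tate level $[\cL]-[\cO]$ of $\Gm$ has form $b(1,1)=1$. Its transgression sends an effective divisor $D$ to $\det p_*(\omega^{1/2}(D)|_D)$. For $D=x_1+x_2$, this is the product of the lines attached to $x_1$ and $x_2$, twisted by $\cO(\Delta)$ on $X^2$. So it also has form $b(1,1)=1$. Pulling back along a character $\chi$ gives the form $\chi\otimes\chi$ on both sides. These forms generate all symmetric forms, so the form is preserved.

For a character $\chi$ and a unit $u$ on an open subset of $X$, the symbol $\{\chi,u\}$ is an automorphism of the trivial level. It is the product of $u\in K_1$ with the pullback of $[\cL]-[\cO]$ along $\chi$. Its transgression therefore acts on the line at the point $\lambda\cdot x$ of $\Gr_H$ by $u(x)^{\langle\chi,\lambda\rangle}$, up to a universal sign in the exponent. Hence the map on $\pi_1$ is bijective.
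\end{proof}

By the equivalence (1) $\cong$ (1$'$) of \cite[Theorem B]{Zh2}, the line bundle attached to $\kappa$ comes from a unique factorization super central extension of $\cL G$ with tame commutator.

\begin{rem}
The hypothesis in Theorem \ref{thm-levels} is necessary. In characteristic $2$ the Koszul sign is trivial. Forgetting the grading on the transgression of the Tate level then gives an even factorization line bundle on $\Gr_{\Gm}$ with $b(1,1)=1$. It does not come from a level, because the transgression of a level has grading $b(1,1)\bmod2$ on the component of degree one. In \cite[\S4.2]{Zh2} this parity is deduced from the Koszul sign. So in characteristic $2$ it has to be imposed as a condition in the comparison with $K$-theory made there.
\end{rem}

\begin{thebibliography}{Stacks}

\bibitem[AR]{AR} E.~Aldrovandi and N.~Ramachandran, \emph{Fiber integration of gerbes and Deligne line bundles}, arXiv:2101.00044.

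\bibitem[Ay]{Ay} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315 (2007).

\bibitem[Ba]{Ba} J.~Barlev, \emph{D-modules on spaces of rational maps and on other generic data}, arXiv:1204.3469.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications 51, 2004.

\bibitem[BrD]{BrD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of reductive groups by $\mathbf K_2$}, Publ. Math. IH\'ES 94 (2001).

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem[DS]{DS} V.~Drinfeld and C.~Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995).

\bibitem[El]{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

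\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{Parameterization of factorizable line bundles by $K$-theory and motivic cohomology}, arXiv:1804.02567.

\bibitem[Ga3]{Ga3} D.~Gaitsgory, \emph{The Atiyah--Bott formula for the cohomology of the moduli space of bundles on a curve}, arXiv:1505.02331.

\bibitem[GLy]{GLy} D.~Gaitsgory and S.~Lysenko, \emph{Parameters and duality for the metaplectic geometric Langlands theory}, arXiv:1608.00284.

\bibitem[Ho]{Ho} Q.~P.~Ho, \emph{The Atiyah--Bott formula and connectivity in chiral Koszul duality}, arXiv:1610.00212.

\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem[KS1]{KS1} B.~Kahn and R.~Sujatha, \emph{Birational geometry and localisation of categories}, arXiv:0805.3753.

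\bibitem[KS2]{KS2} B.~Kahn and R.~Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017).

\bibitem[KV]{KV} M.~Kapranov and E.~Vasserot, \emph{Formal loops III: factorizing functions and the Radon transform}, arXiv:math/0510476.

\bibitem[KM]{KM} C.~Kottke and R.~Melrose, \emph{Loop-fusion cohomology and transgression}, arXiv:1309.7674.

\bibitem[Le]{Le} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem[Ma]{Ma} D.~Maity, \emph{Birational algebraic topology}, arXiv:2606.22887.

\bibitem[Mc]{Mc} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975).

\bibitem[MV]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Re]{Re} R.~C.~Reich, \emph{Twisted geometric Satake equivalence via gerbes on the factorizable grassmannian}, arXiv:1012.5782.

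\bibitem[Se1]{Se1} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

\bibitem[Se2]{Se2} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[Stacks]{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TZ]{TZ} J.~Tao and Y.~Zhao, \emph{Extensions by $\mathbf K_2$ and factorization line bundles}, arXiv:1901.08760.

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Wa]{Wa} K.~Waldorf, \emph{Transgression to loop spaces and its inverse, II: gerbes and fusion bundles with connection}, arXiv:1004.0031.

\bibitem[Zh1]{Zh1} Y.~Zhao, \emph{Tame twistings and $\Theta$-data}, arXiv:2004.09671.

\bibitem[Zh2]{Zh2} Y.~Zhao, \emph{Half-integral levels}, arXiv:2312.11058.

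\end{thebibliography}

\end{document}
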